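\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\e}{\mathbf{e}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\eps}{\varepsilon}

\title{\bf Mersenne numbers with exponents up to $m^{\varepsilon}$ modulo $m$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $m$ be odd and squarefree, and let the multiplicative order of $2$ modulo $m$ be at least $m^\eps$. We prove that the Mersenne numbers
$$
2^q-1,\qquad q\le m^{\eps},\quad q\ \text{prime},
$$
are uniformly distributed modulo $m$, with a power saving. For an arbitrary odd modulus the same is true unless $2^n$ is congruent to a polynomial of bounded degree on each residue class to a small modulus. The base $2$ may be replaced by any $\lambda$ coprime to $m$. For squarefree $m$ the method also gives a power saving for exponential sums with $\lambda^{f(n)}$, where $f$ is any nonconstant polynomial.
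\end{abstract}

\section{Notation}

The modulus $m$ is a large integer. The base $\lambda\ge 2$ is coprime to $m$ and may depend on $m$, and $t$ is its multiplicative order modulo $m$. The letters $p,q,\ell$ stand for primes, and $0<\eps<1$ is fixed.

\medskip

For $(g,Q)=1$ and a positive integer $D$ we put
$$
t_D(g,Q)=\min\bigl\{j_1\cdots j_D:\ j_i\ge 1,\ \ Q\mid (g^{j_1}-1)\cdots(g^{j_D}-1)\bigr\}.
$$
Thus $t_1(g,Q)$ is the order of $g$ modulo $Q$.

\medskip

An \emph{interval} is a finite set of consecutive positive integers, and $\E$ is the average over a finite set. We write $\e_m(z)=e^{2\pi i z/m}$. The functions $\tau$, $\Lambda$, $\mu$, $\varphi$ and $\pi$ have their usual meaning.

\medskip

Implied constants may depend on $\eps$ and on the polynomial $f$, but not on $\lambda$ unless it is said to be fixed. If $d\le m$ has $s$ distinct prime factors, then $\tau(d)$ and $C^s$ are at most $m^{o(1)}$ for each constant $C$. We use this without comment.

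\section{Introduction}

The distribution of the Mersenne numbers $2^q-1$ in residue classes is governed by the sums
\begin{equation}
\label{eq:sum}
\sum_{q\le N}\e_m(a\lambda^q),
\end{equation}
whose study was begun by Banks, Conflitti, Friedlander and Shparlinski~\cite{BCFS} and continued in~\cite{BFGS}. For a prime modulus $p$ with $t>p^\eps$, Bourgain~\cite{B1} obtained cancellation when $N>p^{2+\eps}$.

Averaging over the modulus leads to shorter sums. Garaev and Shparlinski~\cite{GS} used the large sieve to reach $N=X^{1+o(1)}$ for almost all $p\le X$. Garaev~\cite{G} extended this to arbitrary increasing exponents $s_n\le n^{15/14+o(1)}$, and Chang, Kerr and Shparlinski~\cite{CKS}, at length $X^{1+\eps}$, to $s_n\le n^{2-\eps}$.

In all these results the sum is longer than the period $t$. Much shorter sums have been estimated by Kerr, M\'erai and Shparlinski~\cite{KMS} when $m$ is a power of a fixed prime. In that case $\lambda^n$ can be expanded as a polynomial in $n$.

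Here we estimate~\eqref{eq:sum} for $N\ge m^\eps$ and for an individual modulus of any shape. There is a power saving unless $t_D(\lambda,m)$ is small for a bounded $D$. For primes, and more generally for squarefree $m$, this just means that $t$ is small. We also treat polynomial exponents of any degree with no averaging over the modulus.

The starting point is that products of shifts of $n\mapsto\e_m(a\lambda^n)$ yield at most $m$ different functions, however many factors are taken. One application of the Cauchy inequality therefore removes such a function from a sum, at the cost of a long correlation of what remains (Lemma~\ref{lem:coll}). This reduces the bilinear sums arising from~\eqref{eq:sum} to sums with a single exponential. For these the input is Bourgain's multilinear estimate for arbitrary moduli~\cite{B3}.

For prime $m$, our bilinear estimate can also be deduced from Bourgain's bound for sums with several exponentials~\cite{B2}, although we have not seen the consequence for~\eqref{eq:sum} recorded. Shifting the variable and raising to a high power goes back to Vinogradov and Burgess. The way we use it is close to the arguments relating linear complexity to correlations, as in~\cite{BW}.

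Our theorems concern prime and polynomial exponents. They do not cover the arbitrary sequences of~\cite{G,CKS}. Nor do they settle the problem on exponent pairs for Gauss sums raised in~\cite{G}; the last section shows what the method gives in that direction.

\section{Results}

Our main result is the following.

\begin{theorem}
\label{thm:main}
For every $\eps>0$ there are an integer $D$ and a number $\delta>0$ such that, if $t_D(\lambda,m)\ge m^\eps$ and $N\ge m^\eps$, then
$$
\max_{(a,m)=1}\Big|\sum_{n\le N}\Lambda(n)\e_m(a\lambda^n)\Big|\ll Nm^{-\delta}.
$$
\end{theorem}

For squarefree $m$ we have $t_D(\lambda,m)=t$, by Lemma~\ref{lem:elem} below. So for fixed $\lambda$ the primes $p\le X$ excluded by the hypothesis all divide $\prod_{j\le X^\eps}(\lambda^j-1)$, and there are $O(X^{2\eps})$ of them.

At the other extreme, let $\lambda$ be fixed and let $m$ be composed of primes from a fixed finite set. The exponent of such a prime in $\lambda^j-1$ exceeds its exponent in $j$ by $O(1)$ at most. Hence $t_D(\lambda,m)\gg m$, and the hypothesis holds again.

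If the hypothesis fails, then $m\mid(\lambda^j-1)^D$ for some $j<m^\eps$, and
$$
\lambda^{r+ju}\equiv\lambda^r\sum_{i<D}\binom ui(\lambda^j-1)^i\pmod m
$$
is a polynomial in $u$ of degree less than $D$. This is a real obstruction, and $t_D(\lambda,m)$ cannot be replaced by $t$ in general. Take $\lambda=2$ and $m=w^2$, where $w=2^j-1$ and $j$ is prime. Then $t=jw>m^{1/2}$, while
$$
2^{r+ju}/m\equiv 2^r/w^2+2^ru/w\pmod 1 .
$$
The right hand side is $o(1)$ for $0\le r\le(1-3\eps)j$ and $u\le m^\eps$. By the Siegel--Walfisz theorem, the sum~\eqref{eq:sum} with $a=1$, $N=m^\eps$ and $\eps<1/6$ is $\gg\pi(N)$ in absolute value.

\medskip

To bound the discrepancy we need numerators $1\le h\le m^{\eps/4}$ which need not be coprime to $m$. For $m'=m/(h,m)$, Lemma~\ref{lem:elem} gives $t_D(\lambda,m')\ge t_{D+1}(\lambda,m)/h$. We apply Theorem~\ref{thm:main} to $m'$ with $\eps/2$ in place of $\eps$. Partial summation and the Erd\H os--Tur\'an inequality then give the next statement.

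\begin{cor}
\label{cor:disc}
For every $\eps>0$ there are $D$ and $\delta>0$ such that, if $t_D(\lambda,m)\ge m^\eps$ and $N\ge m^\eps$, then the fractional parts
$$
\{(\lambda^q-1)/m\},\qquad q\le N,
$$
have discrepancy $O(m^{-\delta})$. In particular, this holds for every squarefree $m$ with $t\ge m^\eps$.
\end{cor}

Theorem~\ref{thm:main} rests on a bound for short double sums.

\begin{theorem}
\label{thm:bil}
For every $\eps>0$ there are $D$ and $\delta>0$ with the following property. Let $t_D(\lambda,m)\ge m^\eps$, let $I,J$ be intervals with $|I|,|J|\ge m^\eps$, and let $|\alpha_r|,|\beta_n|\le1$. Then
$$
\max_{(a,m)=1}\Big|\sum_{r\in I}\sum_{n\in J}\alpha_r\beta_n\e_m(a\lambda^{rn})\Big|\ll|I||J|m^{-\delta}.
$$
\end{theorem}

The values of a general polynomial have no multiplicative structure, so Theorem~\ref{thm:bil} does not apply to them. The same device nevertheless works.

\begin{theorem}
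\label{thm:poly}
For every nonconstant $f\in\Z[x]$ and every $\eps>0$ there is $\delta>0$ such that, if $m$ is squarefree and $t\ge m^\eps$, then for all $N\ge1$
$$
\max_{(a,m)=1}\Big|\sum_{n\le N}\e_m(a\lambda^{f(n)})\Big|\ll(N+t)m^{-\delta}.
$$
\end{theorem}

The exponents are read modulo $t$. The bound is nontrivial already for $N\ge tm^{-\delta/2}$.

\section{Lemmas}

\begin{lemma}
\label{lem:elem}
\begin{enumerate}
\item[(i)] We have $t_{D+1}(g,Q)\le t_D(g,Q)$ and
$$
t_{D+D'}(g,QQ')\le t_D(g,Q)\,t_{D'}(g,Q').
$$
\item[(ii)] If $Q$ is squarefree, then $t_D(g,Q)=t_1(g,Q)$.
\item[(iii)] If $Q$ divides both $m$ and $\prod_{i\le D}(\lambda^{j_i}-1)$, then $t_D(\lambda,Q)\le\prod_{i\le D}(j_i,t)$.
\item[(iv)] Among any $H$ consecutive integers $n$, the proportion with $(n,t)>Z$ is at most $\tau(t)(Z^{-1}+H^{-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the definition. A squarefree divisor of $\prod(g^{j_i}-1)$ divides $g^{j_1\cdots j_D}-1$, which gives (ii). For (iii), choose $u\ge1$ with $uj\equiv(j,t)\pmod t$. Then $\lambda^{(j,t)}-1$ is congruent modulo $m$ to $\lambda^{uj}-1$, a multiple of $\lambda^j-1$. For (iv), count the multiples of each divisor of $t$ exceeding $Z$.
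\end{proof}

The next statement is the multilinear estimate of Bourgain~\cite{B3}.

\begin{lemma}
\label{lem:B}
For every $\gamma>0$ there are $\eta,\kappa\in(0,1)$ and an integer $k$ with the following property. Let $Q$ be large, and let $A\subset\Z/Q\Z$ satisfy
$$
|\{x\in A:\ x\equiv\xi\pmod d\}|<d^{-\gamma}|A|
$$
for all $\xi$ and all $d\mid Q$ with $d>Q^\eta$. Then
$$
\max_{(b,Q)=1}\Big|\E_{x_1,\ldots,x_k\in A}\e_Q(bx_1\cdots x_k)\Big|\ll_\gamma Q^{-\kappa}.
$$
\end{lemma}

We remove the condition on divisors by differencing.

\begin{lemma}
\label{lem:lin}
For every $0<\omega<1$ there are $D_0$ and $\delta_0>0$ such that the following holds for large $m$. Let $Q\le m$ and $(bg,Q)=1$, let $\alpha$ be real, and let $I$ be an interval with $|I|\ge m^\omega$. If
$$
\Big|\E_{n\in I}\e_Q(bg^n)e^{2\pi i\alpha n}\Big|\ge m^{-\delta_0},
$$
then $t_{D_0}(g,Q)\le m^\omega$.
\end{lemma}

\begin{proof}
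Put $\gamma=\omega/4$, and let $\eta,\kappa,k$ correspond to $\gamma/2$ in Lemma~\ref{lem:B}. Let $s=1+\lceil1/(\gamma\eta)\rceil$, and choose $\delta_0$ with $3^{s+2}\delta_0<\gamma\kappa/4$.

We first describe a differencing step. Suppose that an average as in the statement has absolute value at least $\rho$, where $m^{-\gamma/4}\le\rho\le m^{-\delta_0}$, and let $1\le j\le m^\gamma$. Average over the shifts $n\mapsto n+jv$ with $0\le v<\lceil\rho^{-3}\rceil$, and apply the Cauchy inequality. The diagonal terms and the errors at the ends of $I$ contribute $o(\rho^2)$. Hence there is $1\le v\le\rho^{-3}$ such that
$$
\Big|\E_{n\in I}\e_Q\bigl(b(g^{jv}-1)g^n\bigr)\Big|\ge\rho^3 .
$$
After reducing the fraction, this is an average of the same kind, with $\alpha=0$ and with modulus $Q/(g^{jv}-1,Q)$.

We perform this step once with $j=1$, and then continue as long as the current modulus $Q'$ exceeds $m^\gamma$. We claim that for such $Q'$ there is $d\mid Q'$ with
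\begin{equation}
\label{eq:d}
d>Q'^{\,\eta},\qquad t_1(g,d)\le d^\gamma .
\end{equation}
Suppose not, and put $U=[Q'^{\,\gamma}]$. The set $A=\{g^u \bmod Q':1\le u\le U\}$ then has $U$ elements. A residue class modulo a divisor $d>Q'^{\,\eta}$ contains at most $Ud^{-\gamma}+1<d^{-\gamma/2}U$ of them. Shifting $n$ by $u_1+\dots+u_k$ with $1\le u_i\le U$ and using Lemma~\ref{lem:B}, we find that the current average is $O(m^{-\gamma\kappa}+m^{-3\gamma})$. But after at most $s$ steps it is at least $m^{-3^s\delta_0}$. This proves the claim.

We take $d$ as in~\eqref{eq:d} and perform the step with $j=t_1(g,d)$. The modulus is divided by at least $d>m^{\gamma\eta}$, so the process ends after at most $s$ steps in all.

The product of the numbers $d$ is at most $m$, so the product of the numbers $j$ is at most $m^\gamma$. By the choice of $\delta_0$, the product of the numbers $v$ is also at most $m^\gamma$. The last modulus is at most $m^\gamma$, and so it divides $g^{j'}-1$ for some $j'\le m^\gamma$. Since $Q$ divides $(g^{j'}-1)\prod(g^{jv}-1)$, we obtain $t_{s+1}(g,Q)\le m^{3\gamma}$.
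\end{proof}

The following inequality is used in the proofs of both Theorem~\ref{thm:bil} and Theorem~\ref{thm:poly}.

\begin{lemma}
\label{lem:coll}
Let $\Omega$ and $\cH$ be finite sets. For $h\in\cH$ let $F_h,G_h$ be functions on $\Omega$ with $|F_h|\le1$ and $|G_h|\le A$, and assume that there are at most $m$ distinct functions among the $F_h$. Suppose that certain pairs $(h,h')$ are called bad, at most $B$ of them for each $h'$. Then
$$
\Big(\E_{z\in\Omega}\Big|\E_{h\in\cH}F_h(z)G_h(z)\Big|\Big)^2
\le\frac{A^2mB}{|\cH|}+\max_{(h,h')\ \mathrm{not\ bad}}\Big|\E_{z\in\Omega}G_h(z)\overline{G_{h'}(z)}\Big|.
$$
\end{lemma}

\begin{proof}
Split $\cH$ into at most $m$ classes $\cH_b$, on each of which the function $F_h$ is the same. By the triangle and Cauchy inequalities, the left hand side is at most
$$
\sum_b\frac{|\cH_b|}{|\cH|}\E_{z\in\Omega}\Big|\E_{h\in\cH_b}G_h(z)\Big|^2
=\sum_b\frac{|\cH_b|}{|\cH|}\E_{h,h'\in\cH_b}\ \E_{z\in\Omega}G_h(z)\overline{G_{h'}(z)}.
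$$
The class $\cH_b$ contains at most $B|\cH_b|$ bad pairs, and they contribute at most $A^2B/|\cH|$.
\end{proof}

The last lemma is needed only for polynomial exponents. Let $f\in\Z[x]$ have degree $\nu\ge2$, and let $\ell$ be large in terms of $f$. Let $B_\ell$ be the set of elements of $\F_\ell$ which are differences of two critical values of $f$ in $\overline\F_\ell$. Then $0\in B_\ell=-B_\ell$ and $|B_\ell|\le\nu^2$. For $u\in\F_\ell$ put
\begin{equation}
\label{eq:K}
K_{\ell,u}(y)=\sum_{\substack{x\in\F_\ell\\ f(x)=y}}\e_\ell(ux)-c(u),
\end{equation}
where $c(0)=1$ and $c(u)=0$ for $u\ne0$.

\begin{lemma}
\label{lem:weil}
Let $h_1,\ldots,h_s\in\F_\ell$, with $h_1-h_j\notin B_\ell$ for $j\ge2$. Let each $K^{(j)}$ be $K_{\ell,u}$ or its complex conjugate. Then
$$
\sum_{y\in\F_\ell}\prod_{j=1}^sK^{(j)}(y+h_j)\ll_{s}\ell^{1/2}.
$$
\end{lemma}

\begin{proof}
We may take $\ell$ large in terms of $s$. Expand the factors with $j\ge2$ by~\eqref{eq:K}. Each resulting term corresponds to a set $J\subset\{2,\ldots,s\}$. Let $C$ be the curve given by $f(x_j)=y+h_j$ for $j\in J$, and let $C'$ be obtained by adding the equation $f(x_1)=y+h_1$. Up to sign, the term is $|C'(\F_\ell)|-|C(\F_\ell)|$ if $u=0$. If $u\ne0$, the only term is a sum of $\e_\ell(u\sum_j\pm x_j)$ over $C'(\F_\ell)$.

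Let $E\supset\overline\F_\ell(y)$ be the function field of a geometric component of $C$. Let $L$ be the splitting field of $f(x)-y-h_1$ over $\overline\F_\ell(y)$. By the hypothesis, no finite place ramifies in both $E$ and $L$. Thus $E\cap L$ is unramified over the affine line. It is also tame at infinity, because its degree divides $\nu!$. The Riemann--Hurwitz formula gives $E\cap L=\overline\F_\ell(y)$. Since $L$ is Galois, $f(x)-y-h_1$ remains irreducible over $E$.

Hence the geometric components of $C'$ and of $C$ correspond bijectively, compatibly with the Frobenius map. For $u=0$ the bound follows from Weil's theorem. For $u\ne0$, the function $\sum\pm x_j$ is nonconstant on each component of $C'$, since $x_1\notin E$. Its degree is bounded, and so it is less than $\ell$. The bound then follows from the Weil--Bombieri estimate for exponential sums along curves~\cite[Theorem~6]{Bom}.
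\end{proof}

\section{Proof of Theorem~\ref{thm:bil}}

Put
$$
\omega=\eps/10,\qquad k=\lceil2/\omega\rceil,\qquad U=[m^\omega],\qquad Z=m^{\omega/k^2}.
$$
Take $D_0,\delta_0$ from Lemma~\ref{lem:lin}, and set $D=D_0+2k-1$. The number $\delta$ will be small in terms of all these constants. Note that $t\ge t_D(\lambda,m)\ge m^\eps$.

Write $\psi_r(n)=\e_m(a\lambda^{rn})$. Suppose that $m$ is large and that the double sum exceeds $\rho|I||J|$ in absolute value, where $\rho=m^{-\delta}$. We shall show that $t_D(\lambda,m)\le m^{5\omega}$, which contradicts the hypothesis.

By the Cauchy inequality in $n$, there is $r_0\in I$ with
$$
\E_{r\in I}\Big|\E_{n\in J}\psi_r(n)\overline{\psi_{r_0}(n)}\Big|\ge\rho^2 .
$$
Shifting $n$ by $1\le h\le U$ changes the inner average by $O(m^{-9\omega})$. We average over $h$, raise to the power $k$, and use the H\"older inequality. This gives
\begin{equation}
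\label{eq:power}
\E_{r\in I}\ \E_{n\in J}\Big|\E_{\bh\in[1,U]^k}\prod_{i=1}^k\psi_r(n+h_i)\overline{\psi_{r_0}(n+h_i)}\Big|\gg\rho^{2k}.
\end{equation}

Let $\cH$ be the set of $\bh$ such that $(h_i-h_j,t)\le Z$ for all $i\ne j$. By Lemma~\ref{lem:elem}(iv), the remaining tuples form a proportion at most $Z^{-1}m^{o(1)}$. So~\eqref{eq:power} stays true when the inner average is taken over $\cH$.

Call a pair $(\bh,\bh')\in\cH^2$ bad if
\begin{equation}
\label{eq:bad}
\operatorname{lcm}\bigl[(h_i-h_1',t),\ldots,(h_i-h_k',t)\bigr]>U\qquad\text{for every } i.
\end{equation}
Fix $\bh'$. The $k$ divisors of $t$ appearing in~\eqref{eq:bad} determine $h_i$ modulo their least common multiple, and therefore determine $h_i$. So each $\bh'$ occurs in at most $\tau(t)^{k^2}=m^{o(1)}$ bad pairs $(\bh,\bh')$.

The function
$$
\prod_{i=1}^k\overline{\psi_{r_0}(n+h_i)}=\e_m\Bigl(-a\lambda^{r_0n}\sum_{i=1}^k\lambda^{r_0h_i}\Bigr)
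$$
depends on $\bh$ only through one residue modulo $m$. We take it as $F_{\bh}$ in Lemma~\ref{lem:coll}, with $\Omega=I\times J$. Since $|\cH|\gg m^2$, the first term in that lemma is at most $m^{-1+o(1)}$. Thus there is a pair $(\bh,\bh')$, not bad, for which
\begin{equation}
\label{eq:single}
\E_{r\in I}\Big|\E_{n\in J}\e_m\bigl(aP(\lambda^r)\lambda^{rn}\bigr)\Big|\gg\rho^{4k},
\qquad P(x)=\sum_{i=1}^k\bigl(x^{h_i}-x^{h_i'}\bigr).
\end{equation}

We may assume that the inequality in~\eqref{eq:bad} fails for $i=1$. Put $d_j=(h_1-h_j',t)$. Comparing the exponents of each prime, we see that
$$
d_1\cdots d_k\le\operatorname{lcm}[d_1,\ldots,d_k]\prod_{i<j}(d_i,d_j).
$$
Here $(d_i,d_j)$ divides $(h_i'-h_j',t)$, which is at most $Z$. Denote the numbers $h_2,\ldots,h_k,h_1',\ldots,h_k'$ by $e_1,\ldots,e_{2k-1}$. Then
\begin{equation}
\label{eq:gcds}
\prod_{i=1}^{2k-1}(h_1-e_i,t)\le Z^{k-1}\,U\,Z^{k(k-1)/2}\le m^{2\omega}.
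\end{equation}
In particular $h_1\ne e_i$ for all $i$, because $t>m^{2\omega}$.

By~\eqref{eq:single}, for a proportion $\gg\rho^{4k}$ of the $r\in I$ the average over $n$ is $\gg\rho^{4k}$ in absolute value. By Lemma~\ref{lem:elem}(iv), we may discard those $r$ for which $(r,t)>m^{\omega/D_0}$. We sort the rest by the value of $(P(\lambda^r),m)$. This yields a divisor $m_0$ of $m$ and a set $\cR\subset I$ with $|\cR|\ge\rho^{5k}|I|$, such that every $r\in\cR$ satisfies
$$
(P(\lambda^r),m)=m_0,\qquad (r,t)\le m^{\omega/D_0},\qquad
\Big|\E_{n\in J}\e_m\bigl(aP(\lambda^r)\lambda^{rn}\bigr)\Big|\ge m^{-\delta_0}.
$$
We deal with the two factors $m/m_0$ and $m_0$ in turn.

Fix one $r\in\cR$ and apply Lemma~\ref{lem:lin} with $Q=m/m_0$ and $g=\lambda^r$. It shows that $m/m_0$ divides $\prod_{i\le D_0}(\lambda^{rj_i}-1)$, where $\prod j_i\le m^\omega$. By Lemma~\ref{lem:elem}(iii),
\begin{equation}
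\label{eq:first}
t_{D_0}(\lambda,m/m_0)\le(r,t)^{D_0}m^\omega\le m^{2\omega}.
\end{equation}

For $m_0$ we use the whole set $\cR$, on which $P(\lambda^r)$ vanishes modulo $m_0$. Suppose that a function $u(r)$ vanishes modulo $m_0$ on a subset of $I$ with $\sigma|I|\ge4$ elements. At least $\sigma|I|/2$ of the gaps between consecutive elements of this subset are at most $4/\sigma$. So some gap $v\le4/\sigma$ occurs at least $\sigma^2|I|/8$ times. Hence, for any $e\ge1$, the function
$$
u(r+v)-\lambda^{ev}u(r)
$$
vanishes modulo $m_0$ for at least $\sigma^2|I|/8$ values $r\in I$. This operation multiplies a term $\lambda^{hr}$ of $u(r)$ by $\lambda^{hv}-\lambda^{ev}$. In particular, it removes the terms with $h=e$.

Starting from $u(r)=P(\lambda^r)$, we apply the operation with $e=e_1,\ldots,e_{2k-1}$ in turn. All the densities that occur are $\gg\rho^{5k4^k}$. So for small $\delta$ every step is possible, and the gaps obtained satisfy $v_1\cdots v_{2k-1}\le m^\omega$. Only the term $\lambda^{h_1r}$ survives. Since $(\lambda,m)=1$, we get
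$$
m_0\ \Big|\ \prod_{i=1}^{2k-1}\bigl(\lambda^{v_i|h_1-e_i|}-1\bigr).
$$
By Lemma~\ref{lem:elem}(iii) and~\eqref{eq:gcds},
\begin{equation}
\label{eq:second}
t_{2k-1}(\lambda,m_0)\le\prod_{i=1}^{2k-1}v_i\,(h_1-e_i,t)\le m^{3\omega}.
\end{equation}

Finally, \eqref{eq:first}, \eqref{eq:second} and Lemma~\ref{lem:elem}(i) give $t_D(\lambda,m)\le m^{5\omega}$. This completes the proof.

\section{Proof of Theorem~\ref{thm:main}}

Write $\psi(n)=\e_m(a\lambda^n)$, and let $S$ be the sum in the theorem. Take $D_0,\delta_0$ from Lemma~\ref{lem:lin} with $\omega=\eps/4$. Take $D'$ and $\delta'\le\eps/8$ from Theorem~\ref{thm:bil} with $\eps/9$ in place of $\eps$. Put
$$
D=\max\{D_0,D'\},\qquad \delta_1=\min\{\delta_0,\eps/(4D_0)\},\qquad V=m^{\eps/4}.
$$

If $(r,t)\le m^{\delta_1}$, then for every interval $I$
\begin{equation}
\label{eq:typeI}
\Big|\sum_{n\in I}\psi(rn)\Big|\le|I|m^{-\delta_1}+V.
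\end{equation}
Otherwise Lemma~\ref{lem:lin}, with $g=\lambda^r$, and Lemma~\ref{lem:elem}(iii) would give $t_{D_0}(\lambda,m)\le(r,t)^{D_0}m^{\eps/4}<m^\eps$.

By Vaughan's identity (see~\cite[Chapter~24]{Da}), we have $S=S_1-S_2-S_3+O(V)$, where
$$
S_1=\sum_{r\le V}\mu(r)\sum_{n\le N/r}\psi(rn)\log n,\qquad
S_2=\sum_{r\le V^2}c_r\sum_{n\le N/r}\psi(rn),
$$
$$
S_3=\sum_{\substack{r,n>V\\ rn\le N}}\Lambda(r)b_n\psi(rn),
$$
with $|c_r|\le\log r$ and $|b_n|\le\tau(n)$.

In $S_1$ and $S_2$ we use~\eqref{eq:typeI} and partial summation when $(r,t)\le m^{\delta_1}$. For the other $r$ we use the trivial bound together with
$$
\sum_{\substack{r\le N\\ (r,t)>m^{\delta_1}}}\frac1r\ll\tau(t)m^{-\delta_1}\log N.
$$
Since $V^3\le Nm^{-\eps/4}$, we obtain
$$
|S_1|+|S_2|\ll Nm^{-\delta_1/2}(\log N)^2 .
$$

To treat $S_3$, put $W=m^{\delta'/2}$ and $\Delta=m^{-\eps/8}$. The terms with $\tau(n)>W$ contribute at most
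$$
W^{-1}\sum_{rn\le N}\Lambda(r)\tau(n)^2\ll W^{-1}N(\log N)^4 .
$$
For the remaining terms, split the ranges of $r$ and $n$ at the points $V(1+\Delta)^i$. Each piece contains at least $m^{\eps/9}$ integers. By Theorem~\ref{thm:bil}, the boxes lying in the region $rn\le N$ contribute $O(Wm^{-\delta'}N(\log N)^2)$. In the other boxes all the terms satisfy $N(1+\Delta)^{-2}<rn\le N$. There are $O(\Delta N\log N)$ such pairs $(r,n)$, and each term is $O(W\log N)$.

Altogether, with $\delta_2=\min\{\delta_1,\delta'\}/2$,
$$
S\ll Nm^{-\delta_2}(\log N)^4 .
$$
This proves the theorem when $\log N\le m^{\delta_2/8}$.

If $\log N>m^{\delta_2/8}$, then $t\le m\le(\log N)^{8/\delta_2}$. The Siegel--Walfisz theorem gives
$$
S=\frac N{\varphi(t)}\sum_{\substack{n\le t\\ (n,t)=1}}\psi(n)+O(N/m)
=\frac N{\varphi(t)}\sum_{r\mid t}\mu(r)\sum_{n\le t/r}\psi(rn)+O(N/m).
$$
Each inner sum is $O(tm^{-\delta_1})$. This follows from~\eqref{eq:typeI} if $r\le m^{\delta_1}$, and is trivial otherwise. Hence $S\ll Nm^{-\delta_1/2}$, and the proof is complete.

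\section{Proof of Theorem~\ref{thm:poly}}

By the standard completion of sums, it is enough to prove, uniformly in the integer $u$, that
\begin{equation}
\label{eq:complete}
S=\E_{x\bmod t}\e_m(a\lambda^{f(x)})\e_t(ux)\ll m^{-\delta}.
\end{equation}

Put $\omega=\eps/20$ and $\nu=\deg f$. Since $m$ is squarefree, Lemmas~\ref{lem:lin} and~\ref{lem:elem}(ii) show that
\begin{equation}
\label{eq:linsf}
\Big|\E_{1\le y\le Y}\e_m(bg^y)e^{2\pi i\alpha y}\Big|\le m^{-\delta_0}
\end{equation}
whenever $(bg,m)=1$ and both $Y$ and the order of $g$ exceed $m^\omega$. This settles the case $\nu=1$, so let $\nu\ge2$. Let $w$ be the largest integer with $w^2\mid t$.

Suppose first that $w\ge m^{2\omega}$. We have
$$
f(x+yt/w)\equiv f(x)+yf'(x)t/w\pmod t,
$$
and $\lambda^{f'(x)t/w}$ has order $w/(f'(x),w)$. Averaging over $1\le y\le w$, we may therefore apply~\eqref{eq:linsf} unless $(f'(x),w)\ge m^\omega$. The congruence $f'(x)\equiv0\pmod d$ has $O(d^{1-1/\nu})$ solutions (see~\cite{K}). So the excluded $x$ form a proportion $O(\tau(w)m^{-\omega/\nu})$, and~\eqref{eq:complete} follows.

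Now let $w<m^{2\omega}$. Write $t=t't''$, where $t'$ is the product of the primes which divide $t$ exactly once and are large in terms of $f$. Then $t''\ll w^3$, and so $t'\gg m^{14\omega}$. We fix $x$ modulo $t''$. By the Chinese remainder theorem, the remaining average has the form
$$
\E_{y\bmod t'}\e_m(bg^y)\prod_{\ell\mid t'}\bigl(K_{\ell,u_\ell}(y)+c(u_\ell)\bigr),
$$
up to a factor of modulus one. Here $(b,m)=1$ and $g$ has order $t'$. After expanding the product, it suffices to obtain a power saving, for each $d\mid t'$, in
$$
\rho=\Big|\E_{y\bmod t'}K(y)\e_m(bg^y)\Big|,\qquad K=\prod_{\ell\mid d}K_{\ell,u_\ell}.
$$
The function $K$ has period $d$ and satisfies $|K|\le m^{o(1)}$. If $d\le m^\omega$, we split $y$ into classes modulo $d$ and apply~\eqref{eq:linsf} to $g^d$.

Let $d>m^\omega$ and $k=\lceil8/\omega\rceil$. For every $y$,
\begin{equation}
\label{eq:kth}
\rho^k=\Big|\E_{\bh\in(\Z/t'\Z)^k}\e_m\Bigl(bg^y\sum_{i=1}^kg^{h_i}\Bigr)\prod_{i=1}^kK(y+h_i)\Big|.
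\end{equation}
Let $E(\bh)$ be the product of the primes $\ell\mid d$ for which $h_i-h_j\in B_\ell$ for some $i\ne j$. Put $\cH=\{\bh:E(\bh)\le d^{1/4}\}$. For $e\mid d$, the proportion of $\bh$ with $e\mid E(\bh)$ is at most $\prod_{\ell\mid e}k^2\nu^2/\ell$. So the tuples outside $\cH$ contribute at most $d^{-1/4}m^{o(1)}$ to~\eqref{eq:kth}.

Let $E(\bh,\bh')$ be the product of the primes $\ell\mid d$ such that, modulo $\ell$,
$$
h_i\in\{h_1',\ldots,h_k'\}+B_\ell\qquad\text{for every } i.
$$
Call the pair $(\bh,\bh')$ bad if $E(\bh,\bh')>d^{1/4}$. For fixed $\bh'$ and $e\mid d$, the proportion of $\bh$ with $e\mid E(\bh,\bh')$ is at most $\prod_{\ell\mid e}(k\nu^2/\ell)^k$. Hence in Lemma~\ref{lem:coll} we may take
$$
B\le|\cH|d^{-k/4}m^{o(1)}\le|\cH|m^{-2+o(1)}.
$$

Consider a pair in $\cH^2$ which is not bad. The primes $\ell\mid d$ not dividing $E(\bh)E(\bh,\bh')$ have product at least $d^{1/2}$. For each of them, some $h_i$ differs from each of the other $2k-1$ shifts by an element outside $B_\ell$. The Chinese remainder theorem and Lemma~\ref{lem:weil} then give
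$$
\Big|\E_{y\bmod t'}\prod_{i=1}^kK(y+h_i)\overline{K(y+h_i')}\Big|\le d^{-1/4}m^{o(1)}.
$$
We average~\eqref{eq:kth} over $y$ and apply Lemma~\ref{lem:coll}. This yields
$$
\rho^k\le d^{-1/8}m^{o(1)}\le m^{-\omega/8+o(1)},
$$
which proves~\eqref{eq:complete}.

\section{Exponent pairs for twisted Gauss sums}

In the terminology of~\cite{G}, an exponent pair for Gauss sums is a pair $\{\alpha,\beta\}$ for which
$$
\max_{(a,p)=1}\Big|\sum_{y=1}^t\e_p(a\lambda^y)\Big|\ll p^\alpha t^\beta .
$$
For $t=p^{1/L}$, the published explicit forms of the theorem of Bourgain, Glibichuk and Konyagin~\cite{BGK} save a power of $t$ which is exponentially small in $L$ (see~\cite{Sh}).

The last part of the proof of Theorem~\ref{thm:poly} uses no sum-product estimate. For the sums twisted by~\eqref{eq:K} it gives a much larger saving. We state the bound when $t$ is prime.

\begin{theorem}
\label{thm:pairs}
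Let $m$ be arbitrary, let $t$ be prime, and let $\deg f\ge2$. Then for all integers $a,u$ and every fixed $k\ge1$,
$$
\sum_{x=1}^t\e_m(a\lambda^{f(x)})\e_t(ux)-c(u)\sum_{y=1}^t\e_m(a\lambda^y)\ll_k m^{1/(2k)}t^{1/2}+t^{1-1/(4k)}.
$$
\end{theorem}

\begin{proof}
We may assume that $t$ is large. The left hand side equals $\sum_yK_{t,u}(y)\e_m(a\lambda^y)$. We apply~\eqref{eq:kth} with $d=t'=t$. The tuples outside $\cH$ now form a proportion $O(1/t)$, and $B=O(1)$. Lemmas~\ref{lem:coll} and~\ref{lem:weil} give
$$
\rho^k\ll t^{-1}+\bigl(mt^{-k}+t^{-1/2}\bigr)^{1/2},
$$
which is the required bound.
\end{proof}

For $t=m^{1/L}$ and $k=\lceil L+1/2\rceil$, the bound is $O_L(t^{1-1/(4L+6)})$. Thus, when $t$ is prime, the complete sum with any polynomial exponent equals the ordinary Gauss sum up to an error of this size.

The argument needs a weight whose correlations cancel, so it gives no information for the constant weight. A saving of the same order for the Gauss sum itself, valid for every prime, is not proved here.

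\end{document}
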